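\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cas}{cas}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={(\roman*)}}

\title[Orthonormal Bases for $\alpha$-Modulation Spaces]{Compactly Supported Orthonormal Bases for $\alpha$-Modulation Spaces on $\R^d$, Domains and Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

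\begin{document}

\begin{abstract}
\noindent
We construct orthonormal bases of smooth, compactly supported wave packets that are unconditional bases of $\alpha$-modulation spaces. On $\R^d$ the construction is explicit, and for each $0<\alpha<1$ one basis characterizes all spaces $M^{s,\alpha}_{p,q}$. A second construction works on domains and, for $1/2\le\alpha<1$, on every closed manifold. This is exactly the range in which the spaces with $p=q\neq2$ are independent of the coordinates. In the resulting bases the matrices of pseudodifferential operators, and for $\alpha=1/2$ those of the wave group, can be compressed to every order. Previously known bases were band-limited, and previously known compactly supported systems were redundant.
\end{abstract}

\maketitle
\noindent\textbf{Math Subject Classification:} 42C15, 42C40, 46E35 (primary), 58J40, 65N38 (secondary).

\section{Introduction}

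Acoustic fields often contain long wave trains together with sharply localized features. Gabor atoms have a fixed length and suit the former. Wavelets are about one wavelength long and suit the latter. An $\alpha$-modulation atom lies in between: at frequency $\omega$ its length is about $\omega^{-\alpha}$, where $0<\alpha<1$. The corresponding smoothness spaces are the $\alpha$-modulation spaces $M^{s,\alpha}_{p,q}$ \cite{Gr,DFRST}.

Speckbacher, Bayer, Dahlke and Balazs \cite{SBDB} proposed using these atoms for the adaptive solution of operator equations on domains and manifolds, above all in boundary element methods. This requires compact supports, and they proved that compactly supported windows generate Banach frames on the line. The adaptive wavelet methods that serve as the model \cite{CDD1,CDD2} rest on more: a locally supported basis on the manifold itself, norm equivalences, and compressible matrices. In this paper we provide all three.

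Earlier constructions fall into two groups. Compactly supported systems on $\R^d$ were obtained in \cite{SBDB}, by Nielsen and Rasmussen \cite{NR}, and by Voigtlaender \cite{Vo}. They are redundant frames, and their duals are not known to be compactly supported. Orthonormal bases were obtained by Borup and Nielsen \cite{BN2} for $d=1$ and by Nielsen for $d=2$ \cite{Ni1} and for all $d$ \cite{Ni2}. They are band-limited, as are the wavelet packets of Villemoes \cite{Vi} and the wave atoms of Demanet and Ying \cite{DY1}, which have been applied to scattering in \cite{DY2}. Compactly supported bases are classical at the endpoints $\alpha=0$ \cite{DJJ} and $\alpha=1$ \cite{Da}, but to our knowledge none was known for $0<\alpha<1$. On manifolds there are spline and wavelet bases \cite{CF,DS} and Parseval wavelet frames \cite{BDK}, which all belong to the case $\alpha=1$.

We prove the following.
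\begin{enumerate}
\item For every $0<\alpha<1$ there is an orthonormal basis of $L^2(\R^d)$ of smooth, compactly supported $\alpha$-modulation atoms that characterizes $M^{s,\alpha}_{p,q}$ for all $s\in\R$ and $0<p,q\le\infty$ (Theorem \ref{T:Rd}). For $\alpha=1/2$ these are compactly supported orthonormal wave atoms.
\item With $p=q$, such bases exist on every closed manifold if $\alpha\ge1/2$, and on every domain for all $0<\alpha<1$ (Theorem \ref{T:X}). This is our main result.
\item On closed manifolds, pseudodifferential operators are compressible to every order in these bases. For $\alpha=1/2$ so is the wave group, and an oscillation with wave number $k$ is resolved by $O(k^{d/2})$ basis functions (Section \ref{S:op}).
\end{enumerate}
As in a Wilson basis, each basis function has a bounded number of frequency peaks.

The Euclidean construction combines two known tools. One is nonstationary multiresolution analysis with filters of growing length \cite{CD}, which Cohen and S\'er\'e \cite{CS} used to improve the localization of wavelet packets. The other is Malvar's discrete local cosine basis \cite{Mal}. On a manifold there are no translations and no filters. There we first build spaces that are nested up to very small errors, and then remove the errors without giving up compact support. The ingredients are local versions of Naimark's dilation, of the completion of masks by sums of squares (compare \cite{LS}), and of Householder's reflection.

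Section \ref{S:prel} collects facts on wave packets and defines the spaces. Section \ref{S:Rd} treats $\R^d$, Section \ref{S:X} treats manifolds and domains, and Section \ref{S:op} is devoted to operators.

\section{Preliminaries}\label{S:prel}

Throughout, $0<\alpha<1$, $\br\xi=1+|\xi|$ and $\hat f(\xi)=\int f(y)e^{-2\pi i\xi\cdot y}dy$. An estimate containing the exponent $N$ is asserted for every $N$, with a constant depending on $N$. We use Schur's test in the following form: a matrix whose rows and columns are bounded in $\ell^{p_0}$, $p_0\le1$, is bounded on $\ell^p$ for $p_0\le p\le\infty$. Given $s$ and $p$, we put
\[
\sigma:=s+\alpha d\,(1/2-1/p).
\]

\subsection{Packets and $\alpha$-modulation spaces}

\begin{definition}
A \textbf{packet} with position $x$, frequency $\xi$ and scale $r$ is a function
\[
f(y)=r^{-d/2}e^{2\pi i\xi\cdot(y-x)}\,a\big((y-x)/r\big).
\]
It is always understood that the windows $a$ range over a bounded subset of $\cS(\R^d)$. The packets are \textbf{compact} if the windows are supported in a fixed ball.

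An \textbf{$\alpha$-system} is a family of packets $f_{m,k}$, with $m$ in a countable set and $k\in\Z^d$, with positions $r_mk$, frequencies $\xi_m$ and scales $r_m\asymp\br{\xi_m}^{-\alpha}$, such that the balls $B(\xi_m,1/r_m)$ have bounded overlap.
\end{definition}

The associated sequence space $\fm^\sigma_{p,q}$ has the quasi-norm
$\|(\br{\xi_m}^\sigma\|c_{m,\cdot}\|_{\ell^p})_m\|_{\ell^q}$.
If $f,f'$ are packets with scales $r\ge r'$, the substitution $y=x'+r'z$ and integration by parts give
\begin{equation}\label{E:ip}
|\ip f{f'}|\lesssim(1+|x-x'|/r)^{-N}(1+r'|\xi-\xi'|)^{-N}.
\end{equation}
The next lemma is the usual almost diagonality estimate, compare \cite{NR}.

\begin{lemma}\label{L:ad}
The matrix $(|\ip{f_{m,k}}{f'_{m',k'}}|)$ of two $\alpha$-systems is bounded between their spaces $\fm^\sigma_{p,q}$ for all $\sigma\in\R$ and $0<p,q\le\infty$.
\end{lemma}

\begin{proof}
Let $\delta=1+\min(r_m,r'_{m'})|\xi_m-\xi'_{m'}|$. If one of $\br{\xi_m}$, $\br{\xi'_{m'}}$ exceeds twice the other, then $\delta\gtrsim\max(\br{\xi_m},\br{\xi'_{m'}})^{1-\alpha}$. So in all cases the ratios of the two frequencies and of the two scales are $O(\delta^C)$. For fixed $m$, the balls $B(\xi'_{m'},1/r'_{m'})$ with $\delta\le T$ therefore have radius $\gtrsim T^{-C}/r_m$ and lie in $B(\xi_m,CT^C/r_m)$. Their number is polynomial in $T$. Hence $\sum_{m'}\delta^{-N}\lesssim1$ for large $N$, and likewise $\sum_m\delta^{-N}\lesssim1$.

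Let $p_0=\min(1,p,q)$. By \eqref{E:ip}, the rows and columns of the block $(m,m')$ have $\ell^{p_0}$-norm $O(\delta^{-N})$. Its norm on $\ell^p$ is thus $O(\delta^{-N})$, also after multiplication by the ratio of the weights. Now use the $p_0$-triangle inequality in $\ell^p$ and Schur's test in $\ell^{q/p_0}$.
\end{proof}

Let $\xi_m=|m|^{\alpha/(1-\alpha)}m$, $m\in\Z^d$, and let $(\theta_m)$ be a smooth partition of unity adapted to the balls $B(\xi_m,C\br{\xi_m}^\alpha)$. The space $M^{s,\alpha}_{p,q}$ consists of all $f\in\cS'$ for which $\|(\br{\xi_m}^s\|\theta_m(D)f\|_{L^p})_m\|_{\ell^q}$ is finite. In particular $M^{s,\alpha}_{2,2}=H^s$. We use the following discretization.

\begin{theorem}[Borup and Nielsen \cite{BN1}]\label{T:BN}
There is a band-limited $\alpha$-system $(\zeta_{m,k})$ that is a Parseval frame of $L^2(\R^d)$ and satisfies
$\|f\|_{M^{s,\alpha}_{p,q}}\asymp\|(\ip f{\zeta_{m,k}})\|_{\fm^\sigma_{p,q}}$
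for all $f\in\cS'$, $s\in\R$ and $0<p,q\le\infty$.
\end{theorem}

By Lemma \ref{L:ad} and translation invariance, a single packet of scale $r\asymp\br\xi^{-\alpha}$ satisfies
\begin{equation}\label{E:single}
\|f\|_{M^{s,\alpha}_{p,q}}\lesssim\br\xi^\sigma .
\end{equation}

\subsection{The setting for manifolds and domains}

Let $X$ be a connected $d$-dimensional Riemannian manifold without boundary, and let $\mu$ be any smooth positive measure on $X$.

\begin{definition}
A countable family of charts $\kappa_i:U_i\to(-3,3)^d$ (onto) is a \textbf{uniform atlas} if
\begin{enumerate}
\item the $\kappa_i$ are uniformly bi-Lipschitz, the sets $\kappa_i^{-1}((-1,1)^d)$ cover $X$, and each $U_i$ meets a bounded number of the others;
\item the derivatives of each order of the transition maps are uniformly bounded.
\end{enumerate}
It is \textbf{compatible} with $\alpha$ if $\alpha\ge1/2$ or if all transition maps are affine.
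\end{definition}

By (i), $U_i$ contains a neighbourhood of fixed width of $\kappa_i^{-1}([-2,2]^d)$. Consequently, a ball of bounded radius is relatively compact and meets boundedly many charts.

Every closed manifold has a finite uniform atlas. A domain $\Omega\subsetneq\R^d$ has an affine one. Let $\delta(x)\asymp\dist(x,\partial\Omega)$ be the regularized distance, take the metric $\delta^{-2}|dx|^2$ and Lebesgue measure, and let $\kappa_i(x)=(x-x_i)/\delta_i$, $\delta_i\asymp\delta(x_i)$, come from a sufficiently fine Whitney covering.

We represent a function $f$ in the chart $i$ by $f_i=(f\circ\kappa_i^{-1})\,(d(\kappa_i)_*\mu/dy)^{1/2}$. Then $f\mapsto f_i$ is unitary on $L^2(U_i,\mu)$, and $f_i=|\det D\tau|^{1/2}f_{i'}\circ\tau$ for $\tau=\kappa_{i'}\circ\kappa_i^{-1}$. Derivatives of $f$ always mean derivatives of the $f_i$.

Fix real smooth functions $\rho_i$, supported in $\kappa_i^{-1}([-\frac32,\frac32]^d)$, such that $\sum\rho_i^2=1$ and the $\rho_i\circ\kappa_i^{-1}$ are bounded in $C^\infty$. A \emph{weight} is a family $w_i>0$ with $w_i\asymp w_{i'}$ whenever $U_i\cap U_{i'}\ne\emptyset$. The space $\cM^{s,\alpha}_{p,w}(X)$ consists of the distributions $f$ with
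\[
\|f\|_{\cM^{s,\alpha}_{p,w}}:=\Big\|\big(w_i\,\|(\rho_if)_i\|_{M^{s,\alpha}_{p,p}}\big)_i\Big\|_{\ell^p}<\infty .
\]
On closed manifolds we take $w=1$ and omit it. On domains this is a refined localization in the sense of Triebel \cite{Tr}.

A \emph{packet in the chart $i$} is a function $f$ supported in $\kappa_i^{-1}([-2,2]^d)$ such that $f_i$ is a compact packet. Let $\Gamma\ge1$ bound the differentials of all transition maps.

\begin{lemma}\label{L:chart}
Let $f,f'$ be packets in the charts $i,i'$, with frequencies $\xi,\xi'$ and scales $\ell,\ell'\lesssim1$.
\begin{enumerate}
\item If $|\xi|\ge2\Gamma|\xi'|$, then $|\ip f{f'}|\lesssim(1+\min(\ell,\ell')|\xi|)^{-N}$.
\item Let the atlas be compatible with $\alpha$, let $\ell'$ be small and $|\xi'|\lesssim(\ell')^{-1/\alpha}$, and let $\supp f'$ meet $\kappa_i^{-1}([-2,2]^d)$. Then $f'_i$ is a compact packet with scale $\ell'$ and frequency $B\xi'$. Here $B=D\tau(y_1)^T$, and $y_1$ is any point within $O(\ell')$ of $\supp f'_i$. In particular, if $\ell\asymp\ell'$, then
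\[
|\ip f{f'}|\lesssim(1+\ell|\xi-B\xi'|)^{-N}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the chart $i$ the integrand has the phase $\xi\cdot y-\xi'\cdot\tau(y)$. Its gradient has length at least $|\xi|/2$, and its derivatives are $O(|\xi|)$. The amplitude has $L^1$-norm $O(1)$ and varies at the scale $\min(\ell,\ell')$. Integrate by parts.

(ii) For small $\ell'$ the relevant ball around $y_1$ lies in the domain of $\tau$. Write $\xi'\cdot\tau(y_1+\ell'z)=\text{const}+\ell'B\xi'\cdot z+\Theta(z)$. For bounded $z$, all derivatives of $\Theta$ are $O(|\xi'|\ell'^2)$. This is $O(1)$ if $\alpha\ge1/2$, and $\Theta=0$ if $\tau$ is affine. So $e^{2\pi i\Theta}$ can be absorbed into the window. The last claim follows from \eqref{E:ip}.
\end{proof}

\section{Orthonormal bases on $\R^d$}\label{S:Rd}

For $j\ge0$ let
\[
L_j=\lceil2^{j(1-\alpha)}\rceil,\qquad r_j=2^{-j}L_j\asymp2^{-j\alpha}.
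\]
Let $\mathcal N_j$ be the set of all $n\in\{0,\dots,2L_j-1\}^d$, where for $j\ge1$ we require $\max_in_i\ge L_j$. Let $\nu_{j,n}$ be the vector with coordinates $(n_i+\frac12)/(2r_j)$. Then $\br{\nu_{j,n}}\asymp2^j$.

\begin{theorem}\label{T:Rd}
There are real functions $u_{j,n}\in C_c^\infty(\R^d)$, $j\ge0$, $n\in\mathcal N_j$, whose translates $u_{j,n,k}=u_{j,n}(\cdot-r_jk)$, $k\in\Z^d$, form an orthonormal basis of $L^2(\R^d)$ with the following properties.
\begin{enumerate}
\item Each $u_{j,n}$ is a sum of $2^d$ compact packets with position $0$ and scale $r_j$. Their frequencies arise from $\nu_{j,n}$ by changing the signs of coordinates.
\item For all $s\in\R$ and $0<p,q\le\infty$, the coefficient map is an isomorphism of $M^{s,\alpha}_{p,q}$ onto $\fm^\sigma_{p,q}$:
\[
\|f\|_{M^{s,\alpha}_{p,q}}\asymp\Big\|\Big(2^{j\sigma}\big\|(\ip f{u_{j,n,k}})_k\big\|_{\ell^p}\Big)_{j,n}\Big\|_{\ell^q}.
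\]
In particular, the basis is unconditional in $M^{s,\alpha}_{p,q}$ if $p,q<\infty$.
\end{enumerate}
\end{theorem}

We first construct wavelets of length $r_j$ whose spectra fill an octave with edges of width $1/r_j$. Put $I_j^0=[0,2^{j-1}]$ and $I_j^1=[2^{j-1},2^j]$. Fix an even function $F\in\cS(\R)$ with $F\ge0$, $\int F=1$ and $\supp\hat F\subseteq[-1,1]$.

\begin{lemma}\label{L:mra}
There are real functions $\varphi_j^0,\varphi_j^1$, supported in $[-Cr_j,Cr_j]$, whose translates by $2^{-j}\Z$ are orthonormal bases of spaces $V_j$ and $W_j$, respectively. We have $V_{j+1}=V_j\oplus W_j$, the union of the $V_j$ is dense in $L^2(\R)$, and
\begin{equation}\label{E:phi}
2^{j/2}|\hat\varphi_j^e(\xi)|\lesssim\big(1+r_j\dist(|\xi|,I_j^e)\big)^{-N},\qquad e=0,1.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=[-\frac14,\frac14]+\Z$ and $q_j(t)=\int_PL_jF(L_j(t-u))\,du$. This is an even nonnegative trigonometric polynomial of degree at most $L_j$, with $q_j(0)>0$ and
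\[
q_j(t)+q_j(t+\tfrac12)=1,\qquad q_j(t)\lesssim(1+L_j\dist(t,P))^{-N}.
\]
By the Fej\'er--Riesz lemma, $q_j=|m_j|^2$ for some $m_j(t)=\sum_{l=0}^{L_j}a_{j,l}e^{-2\pi ilt}$ with real coefficients and $m_j(0)>0$. Define
\[
\hat\varphi_j^0(\xi)=2^{-j/2}\prod_{i>j}m_i(2^{-i}\xi).
\]
Bernstein's inequality gives $|1-m_i(2^{-i}\xi)|\lesssim L_i^{-N}+r_i|\xi|$, which is summable in $i$. So the product converges, and $2^{j/2}\hat\varphi_j^0\to1$ locally uniformly as $j\to\infty$. The partial products are bounded by $1$ and are Fourier transforms of real measures supported in $[0,\sum_{i>j}r_i]$. Hence $\varphi_j^0$ is real and supported in $[0,Cr_j]$.

For $|\xi|\le2^{j-1}$, \eqref{E:phi} with $e=0$ is trivial. For $2^{j-1}\le|\xi|\le2^{j+1}/3$ it follows from the factor $m_{j+1}$. For larger $|\xi|$ choose $i>j$ with $2^{-i}|\xi|\in[\frac13,\frac23]$. The $i$-th factor is then $O(L_i^{-N})=O(|\xi|^{-(1-\alpha)N})$, which suffices.

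Now truncate the product at $i=J$ and multiply by the indicator function of $[-2^{J-1},2^{J-1}]$. The resulting function has orthonormal translates by $2^{-j}\Z$. This is clear for $j=J$ and follows for smaller $j$ from $|m_i(t)|^2+|m_i(t+\frac12)|^2=1$. The truncations also satisfy \eqref{E:phi}, because the index chosen above is at most $J$ when $|\xi|\le2^{J-1}$. By dominated convergence they tend to $\varphi_j^0$ in $L^2$, so $\varphi_j^0$ has orthonormal translates.

With $t=2^{-j-1}\xi$ we have $\hat\varphi_j^0=\sqrt2\,m_{j+1}(t)\hat\varphi^0_{j+1}$. The standard choice
\[
\hat\varphi_j^1=\sqrt2\,e^{-2\pi it}\,\overline{m_{j+1}(t+\tfrac12)}\,\hat\varphi^0_{j+1}
\]
gives $V_{j+1}=V_j\oplus W_j$, see \cite[Ch.~5]{Da}. The estimate \eqref{E:phi} for $e=1$ comes from the filter if $|\xi|\le2^{j-1}$ and from $\hat\varphi^0_{j+1}$ otherwise. Finally, if $\hat f$ has compact support and $j$ is large, the projection of $f$ onto $V_j$ has squared norm $\int|\hat f|^2\,2^j|\hat\varphi_j^0|^2$. This tends to $\|f\|_2^2$.
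\end{proof}

\textit{Proof of Theorem \ref{T:Rd}.}
Let $d=1$ first. Choose a real $v\in C_c^\infty((-\frac12,\frac32))$ with $v(t)=v(1-t)$, and with $v(t)^2+v(-t)^2=1$ for $|t|\le\frac12$. For $0\le n<L_j$ put
\[
c_{j,n}(l)=\sqrt{\frac2{L_j}}\;v\Big(\frac{l+1/2}{L_j}\Big)\cos\Big(\pi\big(n+\tfrac12\big)\frac{l+1/2}{L_j}\Big),\qquad l\in\Z .
\]
The translates of these $L_j$ sequences by $L_j\Z$ form an orthonormal basis of $\ell^2(\Z)$, see \cite{Mal} or \cite[Sect.~8.4]{Ma}. For $L_j\le n<2L_j$ set $c_{j,n}=c_{j,2L_j-1-n}$. Define
\[
u_{j,n}=\sum_lc_{j,n}(l)\,\varphi_j^e(\cdot-2^{-j}l),
\]
where $e=0$ for $n<L_j$ and $e=1$ for $n\ge L_j$. These functions are supported in $[-Cr_j,Cr_j]$. Their translates by $r_j\Z$ form an orthonormal basis of $V_j$ for $n<L_j$, and of $W_j$ for $n\ge L_j$.

Write $\nu=\nu_{j,n}\in I_j^e$ and $Z=\{\pm\nu\}+2^j\Z$. Poisson summation gives
\[
\Big|\sum_lc_{j,n}(l)e^{-2\pi i2^{-j}l\xi}\Big|\lesssim L_j^{1/2}\big(1+r_j\dist(\xi,Z)\big)^{-N}.
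\]
The set $Z$ is the orbit of $\nu$ under the reflections in the endpoints of $I_j^e$. So $\dist(\eta,Z)=|\eta-\nu|$ for $\eta\in I_j^e$. Taking for $\eta$ the point of $I_j^e$ closest to $|\xi|$, we find
\[
\big||\xi|-\nu\big|\le\dist(\xi,Z)+2\dist(|\xi|,I_j^e).
\]
Together with \eqref{E:phi} this yields
\[
|\hat u_{j,n}(\xi)|\lesssim r_j^{1/2}\big(1+r_j\big||\xi|-\nu\big|\big)^{-N}.
\]

To separate the two peaks, let $\vartheta(\xi)=\int_0^\infty r_jF(r_j(\xi-u))\,du$ and $\hat u^+=\vartheta\,\hat u_{j,n}$. Since $\vartheta(\xi)+\vartheta(-\xi)=1$, we have $u_{j,n}=u^++\overline{u^+}$. The inverse Fourier transform of $\vartheta$ is supported in $[-r_j,r_j]$, so $u^+$ is supported in $[-Cr_j,Cr_j]$. For $\xi<0$ we have $\vartheta(\xi)\lesssim(1+r_j|\xi|)^{-N}$ and $|\xi-\nu|\le2|\xi|+||\xi|-\nu|$. Hence $|\hat u^+(\xi)|\lesssim r_j^{1/2}(1+r_j|\xi-\nu|)^{-N}$ for all $\xi$. Thus $u^+$ is a compact packet with frequency $\nu$.

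In dimension $d$ let $u_{j,n}=u_{j,n_1}\otimes\dots\otimes u_{j,n_d}$. As $V_{j+1}^{\otimes d}=(V_j\oplus W_j)^{\otimes d}$, the indices $n\in\mathcal N_j$ give an orthonormal basis of $L^2(\R^d)$ satisfying (i).

For each choice of signs, the packets in (i) and their translates form an $\alpha$-system. By \eqref{E:ip}, the coefficients of a Schwartz function with respect to an $\alpha$-system decay rapidly in position and frequency, whereas the Schwartz seminorms of the packets grow polynomially. So its expansions in $(u_\lambda)$ and in the frame $(\zeta_{m,k})$ converge in $\cS$. For every $f\in\cS'$ it follows that
\[
\ip f{u_\lambda}=\sum_{m,k}\ip f{\zeta_{m,k}}\ip{\zeta_{m,k}}{u_\lambda},\qquad
\ip f{\zeta_{m,k}}=\sum_\lambda\ip f{u_\lambda}\ip{u_\lambda}{\zeta_{m,k}}.
\]
Lemma \ref{L:ad} and Theorem \ref{T:BN} give the norm equivalence. The coefficient map is onto because $\sum c_\lambda u_\lambda$ converges in $\cS'$ for every $c\in\fm^\sigma_{p,q}$.
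\hfill$\Box$

\section{Orthonormal bases on manifolds and domains}\label{S:X}

\begin{theorem}\label{T:X}
Let $X$ carry a uniform atlas compatible with $\alpha$. Then $L^2(X,\mu)$ has an orthonormal basis of real functions $\psi_\lambda\in C_c^\infty(X)$, with centres $x_\lambda\in X$ and frequencies $\omega_\lambda$ taken from an increasing geometric sequence, such that the following holds.
\begin{enumerate}
\item $\psi_\lambda$ is supported in $B(x_\lambda,C\omega_\lambda^{-\alpha})$. It is a sum of at most $C$ packets of scale $\omega_\lambda^{-\alpha}$ whose frequencies satisfy $\br\xi\asymp\omega_\lambda$. For each $\omega$, a ball of radius $\omega^{-\alpha}$ contains $x_\lambda$ for at most $C\omega^{d(1-\alpha)}$ indices with $\omega_\lambda=\omega$.
\item For all $s\in\R$, $0<p\le\infty$ and all weights $w$,
\[
\|f\|_{\cM^{s,\alpha}_{p,w}}\asymp\big\|\big(w_\lambda\,\omega_\lambda^\sigma\,\ip f{\psi_\lambda}\big)_\lambda\big\|_{\ell^p},
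\]
where $w_\lambda=w_i$ for some $U_i\ni x_\lambda$. The coefficient map is onto the weighted $\ell^p$-space, and the basis is unconditional if $p<\infty$.
\end{enumerate}
\end{theorem}

\textit{Idea of the Proof.} A truncated local Fourier frame at scale $\omega^{-\alpha}$ reproduces frequencies well below $\omega$ with error $O(\omega^{-N})$. This is where $\alpha<1$ enters. The frame is redundant, but we can make it almost orthonormal by adding packets of higher frequency. This gives approximate scaling functions. Their refinement matrices are local, almost isometric, and leave many coordinates unused. We use some of these coordinates to make the matrices exactly isometric, and others to complete them to local unitary matrices. A cascade algorithm then produces exact scaling functions.

\subsection{Banded and negligible operators}

Let $b\ge4$ be an integer, to be fixed in Section \ref{SS:ref}. For $j\ge1$ put
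\[
\ell_j=b^{-j},\qquad\omega_j=\ell_j^{-1/\alpha},\qquad K_j=\lceil\ell_j\omega_j\rceil\asymp\omega_j^{1-\alpha}.
\]
Implied constants may depend on $b$, but never on $j$.

An \emph{index set of level $j$} consists of pairs $(c,n)$, where $n\in\Z^d$, $|n|\lesssim K_j$, and $c$ is a \emph{cell} with a centre $x_c\in X$. We require that each ball of radius $\ell_j$ contains the centres of boundedly many cells. Index sets of level $j\pm1$ are thus also of level $j$. A sequence of matrices $A_j$ between such index sets is called
\begin{itemize}
\item \emph{local} if $A_j(c,n;c',n')=0$ unless $\dist(x_c,x_{c'})\lesssim\ell_j$;
\item \emph{negligible} if it is local and its entries are $O(\omega_j^{-N})$;
\item \emph{banded} if it is local and
\[
|A_j(c,n;c',n')|\lesssim\sum_G(1+|n-Gn'|)^{-N}.
\]
Here $G$ runs through boundedly many affine maps of $\R^d$, depending on $j,c,c'$, whose linear parts are bounded and have bounded inverses.
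\end{itemize}
Sums, products, adjoints and submatrices of banded matrices are banded. For products one composes the maps $G$. The rows and columns of banded matrices are bounded in $\ell^{p_0}$ for every $p_0>0$. Negligible matrices are banded, form an ideal, and have operator norm $O(\omega_j^{-N})$.

Operators from $\ell^2$ of an index set of level $j$ into $L^2(X)$ are called negligible if the column $(c,n)$ is supported within $O(\ell_j)$ of $x_c$ and all its derivatives are $O(\omega_j^{-N})$. They too have norm $O(\omega_j^{-N})$. We write $\equiv$ for equality up to a negligible term.

We will meet families indexed by $(c,n)$ that are sums of boundedly many packets of scale $\asymp\ell_j$ located within $O(\ell_j)$ of $x_c$. Their frequencies will be of size $O(\omega_j)$, and of the form $\ell_j^{-1}Gn$ with $G$ as above. By Lemma \ref{L:chart}(ii), the Gram matrix of any two such families is banded. (For bounded $j$ this is trivial.)

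\subsection{Approximate scaling functions}

Let $\cC_j$ be the set of cells $c=(i,k)$ with $k\in\Z^d$ and $|\ell_jk|_\infty\le\frac74$, and let $x_c=\kappa_i^{-1}(\ell_jk)$. The cell $c^+=(i,bk)\in\cC_{j+1}$ has the same centre.

Fix a real $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_k\chi(\cdot-k)^2=1$, and let $\cas=\cos+\sin$. For $c=(i,k)\in\cC_j$ and $n\in\Z^d$, define functions $g_{c,n}$ and $h_{c,n}$ through their representatives in the chart $i$. With $z=y/\ell_j-k$, these are
\[
\rho_i(\kappa_i^{-1}(y))\,(2\ell_j)^{-d/2}\chi(z)\cas(\pi n\cdot z)
\quad\text{and}\quad
\ell_j^{-d/2}\chi(z)\cas(2\pi n\cdot z).
\]
Each is a sum of two packets, with frequencies $\pm n/(2\ell_j)$ and $\pm n/\ell_j$, respectively.

The functions $2^{-d/2}\cas(\pi n\cdot z)$ form an orthonormal basis of $L^2((-1,1)^d)$, so the $g_{c,n}$ form a Parseval frame of $L^2(X)$. Let $T_j$ be its analysis operator, and let $\Pi_j=T_jT_j^*$, which is an orthogonal projection. For fixed $c$ the $h_{c,n}$ are orthonormal, because $\chi^2$ periodizes to $1$.

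Let $\gamma=\lceil2\Gamma\rceil$ and
\[
\Lambda_j=\cC_j\times\{|n|\le K_j\},\qquad\Lambda_j'=\cC_j\times\{|n|\le\gamma K_j\}.
\]
Let $J_j,J_j'$ be the inclusions of $\ell^2(\Lambda_j)$, $\ell^2(\Lambda_j')$ into $\ell^2(\cC_j\times\Z^d)$. The cubes $\kappa_i^{-1}(\ell_j(k+[-1,1]^d))$ each meet a bounded number of the others. So we can give the cells colours $t(c)\in\{1,\dots,m_0\}$ such that cells with intersecting cubes have different colours. Here $m_0$ is independent of $j$ and $b$.

Define $S_j:\ell^2(\Lambda_j')\to L^2(X)$ on unit vectors by
\[
S_je_{c,n}=h_{c,\tilde n},\qquad\tilde n=n+\big((4\gamma)^{t(c)}K_j,0,\dots,0\big),
\]
and put
\[
D_j=J_j'^*(I-\Pi_j)J_j,\qquad\Phi_j^0=T_j^*J_j+S_jD_j:\ \ell^2(\Lambda_j)\to L^2(X).
\]
The matrices $D_j$ are banded. The columns of $\Phi_j^0$ are real and supported in $B(x_c,C_1\ell_j)$. They are combinations of packets with frequencies of length at most $2\Gamma_1\omega_j$, where $\Gamma_1=(4\gamma)^{m_0}+\gamma$. The constants $C_1$ and $\Gamma_1$ do not depend on $b$.

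\begin{lemma}\label{L:iso}
We have $\Phi_j^{0*}\Phi_j^0\equiv I$.
\end{lemma}

\begin{proof}
We omit the index $j$. The length of $\tilde n$ lies between $\frac34(4\gamma)^{t(c)}K$ and $\frac54(4\gamma)^{t(c)}K$. So frequencies of different colours differ in length by a factor of at least $2\Gamma$. They also exceed those of the $g_{c,n}$ with $|n|\le K$ by this factor. Lemma \ref{L:chart}(i) gives $S^*S\equiv I$ and $J^*TS\equiv0$.

By the same lemma, the entries of $\Pi$ with $|n|\le K$ and $|n'|>\gamma K$ are $O(|n'|^{-N})$. Hence $D^*D\equiv J^*(I-\Pi)^2J=I-J^*\Pi J$. Therefore $\Phi^{0*}\Phi^0\equiv J^*\Pi J+D^*D\equiv I$.
\end{proof}

\begin{lemma}\label{L:low}
Let $f$ be a packet of scale $\ell$ with $\ell_j\lesssim\ell\lesssim1$, and of frequency $|\xi|\le\theta_j:=K_j/(4\gamma\ell_j)$. Then the entries of $\Phi_j^{0*}f$ with $|n|>K_j/2$ are $O(\omega_j^{-N})$. Moreover, $\Phi_j^0\Phi_j^{0*}f-f$ is supported within $O(\ell_j)$ of $\supp f$, and all its derivatives are $O(\omega_j^{-N})$.
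\end{lemma}

\begin{proof}
Only cells within $O(\ell_j)$ of $\supp f$ contribute, and their number is polynomial in $\omega_j$. Call a vector \emph{small} if it lives on these cells, on indices $|n|\lesssim K_j$, and has entries $O(\omega_j^{-N})$. The operators $S$ and $\Phi^0$ map small vectors to functions all of whose derivatives are $O(\omega_j^{-N})$.

Let $v=Tf$. By Lemma \ref{L:chart}(i), $v_{c,n}=O(|n|^{-N})$ for $|n|>K/2$, and $S^*f$ is small. So $\Phi^{0*}f$ equals $J^*v$ up to a small vector, which proves the first claim. Put $v'=(I-JJ^*)v$. Since $T^*v=f$ and $\Pi v=v$,
\[
\Phi^0J^*v=f-T^*v'-SJ'^*(I-\Pi)v'.
\]
The vector $J'^*(I-\Pi)v'$ is small. The derivatives of $g_{c,n}$ grow polynomially in $|n|$ and $\omega_j$, so those of $T^*v'$ are $O(\omega_j^{-N})$.
\end{proof}

\subsection{Exact refinement}\label{SS:ref}

Call $c,c'\in\cC_j$ \emph{neighbours} if $\dist(x_c,x_{c'})\le4C_1\ell_j$. The number $m(c)$ of neighbours of $c$ is at most some $m_1$ that is independent of $j$ and $b$. Since $K_{j+1}/K_j\ge b^{(1-\alpha)/\alpha}/2$, we can now fix $b$ so large that for all $j$:
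\begin{enumerate}[label={(\alph*)}]
\item $2\Gamma_1\omega_j\le\theta_{j+1}$;
\item the shell $\{n\in\Z^d:K_{j+1}/2<|n|\le K_{j+1}\}$ contains a translate $n_j+\{|n|\le K_j\}$ and at least $m_1\#\{|n|\le K_j\}$ further points.
\end{enumerate}
Let $\iota_j:\ell^2(\Lambda_j)\to\ell^2(\Lambda_{j+1})$ be the banded isometry induced by the map $(c,n)\mapsto(c^+,n_j+n)$, which we also denote by $\iota_j$.

\begin{lemma}\label{L:ref}
There are real banded isometries $R_j:\ell^2(\Lambda_j)\to\ell^2(\Lambda_{j+1})$ with $R_j^*\iota_j=0$ and $\Phi^0_{j+1}R_j\equiv\Phi_j^0$.
\end{lemma}

\begin{proof}
Let $R_j^0$ be the banded matrix $\Phi_{j+1}^{0*}\Phi_j^0$ with the rows $|n|>K_{j+1}/2$ replaced by zero. By (a), Lemma \ref{L:low} applies at level $j+1$ to the packets that make up the columns of $\Phi_j^0$. So the deleted rows are negligible, and $\Phi_{j+1}^0R_j^0\equiv\Phi_j^0$. By Lemma \ref{L:iso}, the symmetric matrix $E=R_j^{0*}R_j^0-I$ is negligible. It links only neighbouring cells. Put $\varepsilon=\|E\|=O(\omega_j^{-N})$.

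Let $P_c$ and $Q_c$ be the coordinate projections onto the indices of the cell $c$ and of all its neighbours. Define
\[
B_c=\varepsilon Q_c-\tfrac12(P_cE+EP_c)+\varepsilon(m_1-m(c))P_c .
\]
Since $EP_c=Q_cEP_c$, we have $B_c=Q_cB_cQ_c$ and $B_c\ge0$. Since $\sum_cQ_c=\sum_cm(c)P_c$,
\[
\sum_cB_c=\varepsilon m_1I-E .
\]
By (b), we can map the coordinates in the range of $Q_c$ injectively to coordinates $(c^+,n)$, with $n$ in the shell but outside the translate. Let $Y_c$ be the resulting partial isometry, and put $Z=\sum_cY_cB_c^{1/2}$. This matrix is local with entries $O(\sqrt\varepsilon)$, hence negligible. Also $Z^*Z=\sum_cB_c$. The ranges of $R_j^0$, $Z$ and $\iota_j$ lie on disjoint sets of coordinates. Thus
\[
R_j=(1+\varepsilon m_1)^{-1/2}(R_j^0+Z)
\]
is an isometry with $R_j^*\iota_j=0$ and $R_j\equiv R_j^0$.
\end{proof}

\begin{lemma}\label{L:exact}
There are real isometries $\Phi_j:\ell^2(\Lambda_j)\to L^2(X)$ with $\Phi_j\equiv\Phi_j^0$ and $\Phi_j=\Phi_{j+1}R_j$. Their ranges $V_j$ increase and have dense union.
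\end{lemma}

\begin{proof}
The operators $\Delta_m=\Phi^0_{m+1}R_m-\Phi_m^0$ are negligible. Put
\[
\Phi_j=\lim_{m\to\infty}\Phi_m^0R_{m-1}\cdots R_j=\Phi_j^0+\sum_{m\ge j}\Delta_mR_{m-1}\cdots R_j ,
\]
where the empty product is $I$. The vector $R_{m-1}\cdots R_je_{c,n}$ has norm one. It lives on cells within $C\sum_{i\ge j}\ell_i\lesssim\ell_j$ of $x_c$, so the number of its nonzero entries is polynomial in $\omega_m$. Its image under $\Delta_m$ is therefore supported within $O(\ell_j)$ of $x_c$ and has derivatives $O(\omega_m^{-N})$. Summing over $m$ shows that the limit exists and that $\Phi_j\equiv\Phi_j^0$.

The identity $\Phi_j=\Phi_{j+1}R_j$ is clear. The operator $\Phi_j$ is an isometry, because the $R_i$ are isometries and $\|\Phi_m^{0*}\Phi_m^0-I\|\to0$. Every $f\in C_c^\infty(X)$ is a finite sum of packets of scale $1$ and frequency $0$. So $\Phi_j\Phi_j^*f\to f$ in $L^2$ by Lemma \ref{L:low}.
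\end{proof}

\subsection{Construction of the basis}

\textit{Proof of Theorem \ref{T:X}.}
Since $(R_j-\iota_j)^*(R_j-\iota_j)=2I$, the real banded matrix
\[
H_j=I-(R_j-\iota_j)(R_j-\iota_j)^*
\]
is unitary on $\ell^2(\Lambda_{j+1})$, and $H_j\iota_j=R_j$. Its columns with index outside $\iota_j(\Lambda_j)$ are therefore an orthonormal basis of the orthogonal complement of the range of $R_j$. By Lemma \ref{L:exact}, the functions
\[
\Phi_1e_\lambda\quad(\lambda\in\Lambda_1),\qquad
\Phi_jH_{j-1}e_\lambda\quad\big(j\ge2,\ \lambda\in\Lambda_j\setminus\iota_{j-1}(\Lambda_{j-1})\big)
\]
form an orthonormal basis of $L^2(X)$. We call them $\psi_\lambda$, and put $x_\lambda=x_c$ and $\omega_\lambda=\omega_j$ for $\lambda=(c,n)\in\Lambda_j$. With $H_0=I$, the functions of level $j$ are columns of
\begin{equation}\label{E:psi}
\Phi_jH_{j-1}\equiv T_j^*J_jH_{j-1}+S_jD_jH_{j-1}.
\end{equation}

\textit{Ad (i):} The claims on smoothness, supports and the number of centres follow from the construction.

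A column $v$ of a banded matrix lives on boundedly many cells. On each of them, $|v_{c,n}|\lesssim\sum_t(1+|n-n^{(t)}|)^{-N}$ with boundedly many points $n^{(t)}$, which we may take of size $O(K_j)$. Assign each $n$ to a nearest $n^{(t)}$. The corresponding part of $\sum_nv_{c,n}g_{c,n}$ is a sum of two packets with frequencies $\pm n^{(t)}/(2\ell_j)$, because the Fourier series in the window has rapidly decaying coefficients. The same argument applies to $S_jv$. A column of a negligible operator, cut into pieces by the $\rho_i^2$, is a bounded sum of packets of scale $\ell_j$ with any prescribed frequency of length $\omega_j$. By \eqref{E:psi}, $\psi_\lambda$ is thus a sum of at most $m_2$ packets of scale $\ell_j$ and frequency $O(\omega_j)$, for some constant $m_2$.

For $j=1$ this is (i). For $j\ge2$ we must remove the low frequencies. One of the intervals $(\gamma^{-t-1}\theta_{j-1},\gamma^{-t}\theta_{j-1}]$, $0\le t\le m_2$, contains the length of none of the frequencies. Let $f$ be the sum of the packets whose frequencies lie below this interval. The remaining ones have $|\xi|\asymp\omega_j$.

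Since $\psi_\lambda\perp V_{j-1}$, Lemmata \ref{L:low} and \ref{L:exact} give $\ip{\psi_\lambda}f=O(\omega_j^{-N})$. Lemma \ref{L:chart}(i) gives $\ip{\psi_\lambda-f}f=O(\omega_j^{-N})$. Hence $\|f\|_2=O(\omega_j^{-N})$. The derivatives of $f$ of each order are polynomially bounded in $\omega_j$, so by interpolation they are all $O(\omega_j^{-N})$. As above, $f$ can then be rewritten as a bounded sum of packets with frequency of length $\omega_j$.

\textit{Ad (ii):} For a chart $i$ and a function $u=u_{j',n,k}$ from Theorem \ref{T:Rd}, let $\eta_\nu$, $\nu=(i,j',n,k)$, be the function on $X$ represented in the chart $i$ by $(\rho_i\circ\kappa_i^{-1})u$. Discard those that vanish, and put $\omega_\nu=2^{j'}$ and $w_\nu=w_i$. Then $\ip f{\eta_\nu}=\ip{(\rho_if)_i}u$. So the $\eta_\nu$ form a Parseval frame of $L^2(X)$, and by Theorem \ref{T:Rd}
\begin{equation}\label{E:eta}
\|f\|_{\cM^{s,\alpha}_{p,w}}\asymp\big\|(w_\nu\,\omega_\nu^\sigma\ip f{\eta_\nu})_\nu\big\|_{\ell^p}.
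\end{equation}

Consider the matrix $(\ip{\psi_\lambda}{\eta_\nu})$. An entry vanishes unless the two supports meet, and then $w_\lambda\asymp w_\nu$. If one of $\omega_\lambda,\omega_\nu$ exceeds the other by a sufficiently large constant factor, then (i) and Lemma \ref{L:chart}(i) show that the entry is $O(\max(\omega_\lambda,\omega_\nu)^{-N})$. For a fixed pair of levels, the number of nonzero entries in a row or column is polynomial in this maximum. The remaining blocks have $2^{j'}\asymp\omega_j$. There are boundedly many of them for each $j$ and each $j'$. They are banded by \eqref{E:psi}, if we regard $(i,k)$ as the cell of $\eta_\nu$. By Schur's test, the matrix of absolute values and its transpose are bounded between the weighted $\ell^p$-spaces in (ii) and \eqref{E:eta}.

By Lemma \ref{L:chart}(i), the coefficients of a test function in either system are $O(\omega^{-N})$. So both of its expansions converge in $C_c^\infty(X)$. For every distribution $f$ we obtain
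\[
\ip f{\psi_\lambda}=\sum_\nu\ip f{\eta_\nu}\ip{\eta_\nu}{\psi_\lambda},\qquad
\ip f{\eta_\nu}=\sum_\lambda\ip f{\psi_\lambda}\ip{\psi_\lambda}{\eta_\nu},
\]
and the norm equivalence follows from \eqref{E:eta}. The same decay shows that $\sum c_\lambda\psi_\lambda$ converges to a distribution with coefficients $c_\lambda$ whenever $c$ lies in the weighted $\ell^p$-space. For $p<\infty$ the finite sequences are dense in that space, so the basis is unconditional.
\hfill$\Box$

\begin{remark}
On a closed manifold, the proof of (ii) applies equally to the frame $(\eta_\nu)$ of a second finite uniform atlas. So $\cM^{s,\alpha}_p(X)$ is independent of the atlas for $\alpha\ge1/2$.

This fails for $\alpha<1/2$ and $p\ne2$; for $\alpha=0$ compare \cite{RSTT}. Let $f$ be a compact packet with a fixed window, position $0$, frequency $(\omega,0,\dots,0)$ and scale $\omega^{-\alpha}$. Then $\|f\|_{M^{s,\alpha}_{p,p}}\asymp\omega^\sigma$. Let $\tau(y)=(y_1+y_1^2,y_2,\dots,y_d)$ near $0$. The coefficients of $f\circ\tau$ in the basis of Theorem \ref{T:Rd} have $\ell^2$-norm $\asymp1$. They are $O(\max(\omega,2^j)^{-N})$ unless $2^j\asymp\omega$, and on those levels they are $O(\omega^{\alpha-1/2})$ by van der Corput's lemma. As $\omega\to\infty$, the quantity $\omega^{-\sigma}\|f\circ\tau\|_{M^{s,\alpha}_{p,p}}$ therefore tends to $\infty$ if $p<2$ and to $0$ if $p>2$.
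\end{remark}

\begin{corollary}
Let $\Omega$ be a bounded Lipschitz domain and $0<\alpha<1$. Let $(\psi_\lambda)\subset C_c^\infty(\Omega)$ be the basis for the Whitney atlas. Then $\big((\delta(x_\lambda)/\omega_\lambda)^{m}\psi_\lambda\big)_\lambda$ is a Riesz basis of $H_0^m(\Omega)$ for every $m=0,1,2,\dots$
\end{corollary}

\begin{proof}
Take $p=2$, $s=m$ and $w_i=\delta_i^{-m}$. By scaling and Leibniz' rule, $\|f\|_{\cM^{m,\alpha}_{2,w}}\asymp\sum_{|\beta|\le m}\|\delta^{|\beta|-m}\partial^\beta f\|_2$. By Hardy's inequality, this is equivalent to $\|f\|_{H^m}$ on $C_c^\infty(\Omega)$. That space is dense in $H_0^m(\Omega)$, and it is dense in $\cM^{m,\alpha}_{2,w}$ because it contains the basis.
\end{proof}

\section{Compression of operators}\label{S:op}

In this section $X$ is closed, $\mu$ is the Riemannian measure, $1/2\le\alpha<1$, and $(\psi_\lambda)$ is the basis of Theorem \ref{T:X}. That the following operators map packets to packets goes back to C\'ordoba and Fefferman \cite{CoFe}. For pseudodifferential operators on $M^{s,\alpha}_{p,q}(\R^d)$, see also \cite{KT}.

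\begin{theorem}\label{T:op}
Let $A$ be either
\begin{enumerate}[label={(\alph*)}]
\item a pseudodifferential operator on $X$ with symbols in $S^m_{1,0}$, or
\item $A=e^{it\sqrt{-\Delta}}$ with $t\in\R$, in which case we assume $\alpha=1/2$ and put $m=0$.
\end{enumerate}
Then for every $\sigma\in\R$ and $p_0>0$, the rows and columns of
\[
\mathbf A=\big(\omega_\lambda^{\sigma-m}\,\ip{A\psi_{\lambda'}}{\psi_\lambda}\,\omega_{\lambda'}^{-\sigma}\big)_{\lambda,\lambda'}
\]
are bounded in $\ell^{p_0}$. In particular, $A$ maps $\cM^{s,\alpha}_p(X)$ boundedly into $\cM^{s-m,\alpha}_p(X)$ for all $s\in\R$ and $0<p\le\infty$.
\end{theorem}

\begin{proof}
It suffices to treat the columns, since $A^*$ is of the same type. The assertion is preserved under products, so in (b) we may assume that $|t|$ is small. Put $p=p_0$ and choose $s$ according to $\sigma$. By Theorem \ref{T:X}, we have to show
\begin{equation}\label{E:goal}
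\|(\rho_iAf)_i\|_{M^{s-m,\alpha}_{p,p}}\lesssim\omega^\sigma
\end{equation}
for every chart $i$ and every packet $f$ with scale $\ell=\omega^{-\alpha}$ and frequency of length $\asymp\omega$. For bounded $\omega$ this is trivial, so let $\omega$ be large.

Smoothing operators map $f$ to functions that are $O(\omega^{-N})$ in $C^\infty$. Let $\tilde\rho_i$ equal $1$ near $\supp\rho_i$ and be supported in $\kappa_i^{-1}((-2,2)^d)$. Then $\rho_iA(1-\tilde\rho_i)$ is smoothing. By Lemma \ref{L:chart}(ii), $g=(\tilde\rho_if)_i$ is a packet with scale $\ell$, some window $a$, position $y_0$ and frequency $|\xi|\asymp\omega$. Up to a smoothing operator, $\rho_iA$ acts on it by
\[
g\mapsto\int e^{2\pi i\phi(y,\eta)}\mathfrak a(y,\eta)\,\hat g(\eta)\,d\eta ,
\]
where $\mathfrak a\in S^m_{1,0}$ is compactly supported in $y$. In case (a), $\phi=y\cdot\eta$. In case (b) this is the parametrix of geometrical optics \cite[Ch.~VIII]{Ta}. After extending the metric from the chart to $\R^d$, its phase satisfies
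\[
|\partial_y^\beta\partial_\eta^{\beta'}(\phi-y\cdot\eta)|\lesssim|t|\,|\eta|^{1-|\beta'|}.
\]
So $y\mapsto\nabla_\eta\phi(y,\xi)$ is a small Lipschitz perturbation of the identity. Define $y_1$ by $\nabla_\eta\phi(y_1,\xi)=y_0$, and let $\xi_1=\nabla_y\phi(y_1,\xi)$. Then $|\xi_1|\asymp\omega$.

Substitute $y=y_1+\ell z$ and $\eta=\xi+\zeta/\ell$, and insert a smooth cutoff to $|\zeta|\le\ell|\xi|/2$. The part of $g$ that is removed is $O(\omega^{-N})$ in every Sobolev norm, and so is its image. Up to a unimodular constant, what remains is
\[
\omega^m\ell^{-d/2}e^{2\pi i\ell\xi_1\cdot z}\,a_1(z),\qquad
a_1(z)=\int e^{2\pi i\Theta(z,\zeta)}\,\tilde{\mathfrak a}(z,\zeta)\,\hat a(\zeta)\,d\zeta .
\]
Here all derivatives of $\tilde{\mathfrak a}$ are bounded, and $\Theta$ is the phase $\phi(y,\eta)-y_0\cdot\eta$ minus its Taylor polynomial of degree one at $(z,\zeta)=0$.

In case (a), $\Theta=z\cdot\zeta$. In case (b), $\ell=\omega^{-1/2}$, and the part $\phi-y\cdot\eta$ contributes $O(\omega^{1-(|\beta|+|\beta'|)/2})$ to $\partial_z^\beta\partial_\zeta^{\beta'}\Theta$. In both cases the derivatives of $\Theta$ of order at least two are bounded, and $|\nabla_\zeta\Theta|\ge|z|/2-C|\zeta|$.

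Differentiating $a_1$ produces factors of polynomial growth in $(z,\zeta)$. Where $|\zeta|\ge|z|/(8C)$ we use the decay of $\hat a$. Where $|\zeta|\le|z|/(4C)$ we integrate by parts in $\zeta$. This shows that $a_1$ is bounded in $\cS$. The image is therefore $\omega^m$ times a packet with scale $\ell$ and frequency $\xi_1$, and \eqref{E:goal} follows from \eqref{E:single}.

The boundedness of $A$ follows from Schur's test and Theorem \ref{T:X}(ii).
\end{proof}

\begin{corollary}\label{C:comp}
For every $r>0$ the following holds.
\begin{enumerate}
\item For each $n\ge1$ there is a matrix $\mathbf A_n$, with at most $n$ nonzero entries in every row and column, such that $\|\mathbf A-\mathbf A_n\|_{\ell^2\to\ell^2}\lesssim n^{-r}$.
\item Let $a,\phi\in C^\infty(X)$, with $\phi$ real and $d\phi\ne0$ on $\supp a$. Uniformly in $k\ge1$, the $n$ largest terms in the expansion of $ae^{ik\phi}$ approximate it in $L^2$ with error $O\big((k^{\alpha d}/n)^r\big)$.
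\end{enumerate}
\end{corollary}

\begin{proof}
(i) Delete the entries of modulus less than $\epsilon$. At most $C\epsilon^{-p_0}$ entries remain in each row and column. By Schur's test, the deleted part has norm $O(\epsilon^{1-p_0})$. Take $p_0=1/(1+r)$.

(ii) Cut the function smoothly into $O(k^{\alpha d})$ pieces of diameter $k^{-\alpha}$. As in Lemma \ref{L:chart}(ii), each piece is $k^{-\alpha d/2}$ times a packet with $\br\xi\asymp k$. Let $p\le1$, and choose $s$ such that $\sigma=0$. By \eqref{E:single} and Theorem \ref{T:X}, the coefficient sequence $c$ satisfies $\|c\|_{\ell^p}\lesssim k^{\alpha d(1/p-1/2)}$. Its tail after the $n$ largest terms has $\ell^2$-norm at most $n^{1/2-1/p}\|c\|_{\ell^p}$. Since $p$ is arbitrary, (ii) follows.
\end{proof}

\begin{remark}
Let $A$ be as in (a), symmetric and coercive on $H^{m/2}(X)$. An example is the single layer operator of the Laplacian on a smooth closed surface in $\R^3$. By Theorem \ref{T:X} with $p=2$, the matrix $\mathbf A$ for $\sigma=m/2$ is bounded and positive definite on $\ell^2$. Corollary \ref{C:comp}(i) is then the compressibility hypothesis of the adaptive schemes in \cite{CDD1,CDD2}, with no upper limit on the rate. Whenever the solution has best $n$-term error $O(n^{-r})$ in the energy norm, these schemes reach accuracy $\epsilon$ with $O(\epsilon^{-1/r})$ terms.

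For $\alpha=1/2$, part (ii) says that about $k^{d/2}$ terms resolve an oscillation with wave number $k$. A mesh that resolves the wavelength has about $k^d$ elements. The basis does not depend on $k$ or on the phase.
\end{remark}

\begin{remark}
Some practical questions are not settled here. The constants in Theorem \ref{T:op} depend on $A$, and we claim no uniformity in the wave number for Helmholtz operators. Quadrature is not addressed, and the constants in Section \ref{S:X} are not optimized. On domains the bases describe the Whitney-type spaces $\cM^{s,\alpha}_{p,w}(\Omega)$, not the restrictions of $M^{s,\alpha}_{p,q}(\R^d)$ to $\Omega$.
\end{remark}

\end{document}
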